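\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=28mm, vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\Gz}{\mathcal G^{(0)}}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mk}{\mathfrak P}
\newcommand{\Roe}{\mathbf C^*_{\mathrm{dyn}}}
\newcommand{\QL}{\mathbf C^*_{\mathrm{dyn,q}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
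\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{A sharp distance formula for Roe type algebras of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a distance formula for operators on groupoids. Suppose that an operator has rank $r$, and that its corners between sets separated by an $N$-decomposable set $K$ have norm at most $\omega$. We show that it lies within $(2+\varepsilon)\omega$ of an operator propagating along $K^R$, where $R=O_\varepsilon(\log N+\sqrt{\log N}\log r)$. The constant $2$ is optimal, and so is the order of $R$, jointly in $N$ and $r$. As a consequence, the theorem of Lu, Wang and Zhang on rank-one projections and asymptotic expansion extends to all compact operators, and quasi-locality implies approximability for all uniformly compact families. The estimate is new already for uniform Roe algebras.
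\end{abstract}

\maketitle

\section{Introduction}

Roe algebras are defined by approximation with operators of finite propagation, a condition which is rarely easy to verify. Quasi-locality is a necessary condition which only involves the corners of the operator. For metric spaces of bounded geometry it is sufficient under Property A \cite{SZ20}, but not on expanders \cite{Oza}, and Fu, Li and Zhang \cite{FLZ26} recently showed that its sufficiency characterises Property A.

For operators of small rank the situation is different. Quasi-local block-rank-one projections are always approximable, and they are described by asymptotic expansion. This was proved for graphs, metric spaces and group actions in \cite{KLVZ21, LSZ23, LVZ23}, and Lu, Wang and Zhang \cite{LWZ25} unified these results using groupoids. The purpose of this paper is to replace their theorem by an inequality which holds in every rank, and to find the best form of that inequality.

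\subsection{Dynamical propagation and quasi-locality}

Let $\G$ be a groupoid with a length function and $\mu$ a measure on $\Gz$. Let $K\subseteq\G$ be unital, symmetric and $N$-decomposable, so that $K$ is a union of $N$ measure-class-preserving bisections (see Section \ref{ssec:groupoids}). Measurable sets $A,B\subseteq \Gz$ are \emph{$K$-separated} if $\mu(\mathrm r(K\cdot A)\cap B)=0$. For $T\in\B(L^2(\Gz,\mu))$, set
\[
\omega_K(T):=\sup\{\|\chi_AT\chi_B\| ~|~ A,B \text{ are $K$-separated}\},
\]
and let $\CC_K(\G)$ be the space of operators $S$ with $\omega_K(S)=0$. The \emph{dynamical Roe algebra} $\Roe(\G)$ is the norm closure of $\bigcup_K\CC_K(\G)$. The \emph{dynamical quasi-local algebra} $\QL(\G)$ consists of all $T$ with $\inf_K\omega_K(T)=0$.

The main result of Lu, Wang and Zhang \cite[Theorem 5.3]{LWZ25} concerns the projection $P$ onto a unit vector $\psi$. It states that $P\in\Roe(\G)$ if and only if $P\in\QL(\G)$, if and only if $\G$ is asymptotically expanding in the measure $|\psi|^2\mu$. They also prove a version for families.

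Higher rank has since been treated for metric spaces. Li, Zhang and Zhu \cite[Theorem A]{LZZ26} proved that on a coarse disjoint union of finite spaces with bounded geometry, quasi-local block-diagonal operators of bounded block-rank belong to the Roe algebra. Zhang and Zhu \cite[Theorems B and C]{ZZ26} made this quantitative. For a contraction whose distant corners have norm less than a small $\omega$, their approximation error is $30\omega$ in rank one and $30rA_r\omega^{\alpha_r}$ in rank $r$. The exponents $\alpha_r$ given by their proof tend to $0$, and their bound on the propagation depends on $\omega$. Both papers split the operator into pieces of rank one.

Our main result holds for all groupoids. Its error is linear in $\omega$ with a constant independent of the rank, and its propagation is independent of $\omega$.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
For every $\varepsilon>0$ there is $C_\varepsilon>0$ with the following property. Let $\G$ be a groupoid with a length function, $\mu$ a measure on $\Gz$, and $K\subseteq\G$ unital, symmetric and $N$-decomposable with $N\geq2$. If $T\in\B(L^2(\Gz,\mu))$ has rank at most $r$, then
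\[
\dist\big(T,\CC_{K^R}(\G)\big)\leq(2+\varepsilon)\,\omega_K(T)
\]
for every integer $R\geq C_\varepsilon\big(\log N+\sqrt{\log N}\,\log r\big)$.
\end{introthm}

This is a distance formula in the sense of Arveson \cite{Arv75}, except that $K$ has to be replaced by a power. It gives the following extension of \cite[Theorem 5.3]{LWZ25}.

\begin{introthm}[Theorem \ref{thm:compact}]\label{intro:compact}
For a compact operator $T$ on $L^2(\Gz,\mu)$, the following are equivalent:
\begin{enumerate}
\item $T\in\Roe(\G)$;
\item $T\in\QL(\G)$;
\item there are countably many unit vectors $\psi_i$ with disjoint supports $Y_i=\{\psi_i\neq0\}$ such that $T=\sum_i\chi_{Y_i}T\chi_{Y_i}$ and $\G$ is asymptotically expanding in each measure $|\psi_i|^2\mu$.
\end{enumerate}
\end{introthm}

For ergodic group actions, the compact operators in $\Roe(\G)$ were determined by de Laat, Vigolo and Winkel \cite[Corollary C and Remark 1.3]{dLVW}. Since Theorem \ref{intro:main} is uniform in $\G$, conditions (1) and (2) remain equivalent for direct sums of compact operators whose singular values tend to $0$ uniformly (Theorem \ref{thm:family}). Uniformity cannot be dropped, by \cite{Oza} or \cite[Theorem C]{LZZ26}.

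\subsection{Optimality}

Neither the constant nor the order of the propagation in Theorem \ref{intro:main} can be improved. The latter remains true if we allow a larger constant.

\begin{introthm}[Proposition \ref{prop:two} and Theorem \ref{thm:lower}]\label{intro:sharp}
\leavevmode
\begin{enumerate}
\item For every $\Lambda<2$ there are a finite groupoid $\G$, a set $K$ and an operator $T$ such that $\dist(T,\Roe(\G))>\Lambda\,\omega_K(T)$.
\item For every $\Lambda\geq1$ there are $c,N_0>0$ such that for all integers $N\geq N_0$ and $r\geq1$, there are a groupoid $\G$, an $N$-decomposable $K$ and an operator $T$ of rank at most $r$ with
\[
\dist\big(T,\CC_{K^R}(\G)\big)>\Lambda\,\omega_K(T)\quad\text{whenever}\quad R\leq c\big(\log N+\sqrt{\log N}\,\log r\big).
\]
\end{enumerate}
\end{introthm}

The groupoids in (2) come from probability measure preserving actions of free groups.

\subsection{The method}

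We do not decompose $T$. Instead, we decompose the trace class operators which annihilate $\CC_{K^R}(\G)$. Each is the sum of a term with small trace norm, an average of separated corners, and a term whose operator norm is exponentially small in $R$ (Theorem \ref{thm:structure}). An operator of low rank hardly sees the last term. The starting point is that any vector state can be approximated on $\CC_K(\G)$ by a density operator exponentially close to $\CC_{K^R}(\G)$, with no amenability assumption.

Several ingredients come from elsewhere. Hahn--Banach duality was applied to Roe algebras in \cite{FLZ26}, and a version of operator norm localisation for density operators appears in \cite{LZZ26b}. Matchings and Gaussian projections, with their loss of $\sqrt{\log N}$, are taken from work on vertex expansion \cite{LRV13, OZ22, KLT22}, and rounding by random hyperplanes from \cite{GW95}. Sparse versions of Gaussian noise were used for lower bounds in \cite{LRV13}. Obtaining quasi-local operators from subspaces of well-spread vectors is Ozawa's idea \cite{Oza}.

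\subsection{Organization}

Section \ref{sec:prelim} fixes notation and lists standard tools. Section \ref{sec:structure} contains the structure theorem for annihilators, from which we deduce Theorems \ref{intro:main} and \ref{intro:compact} in Section \ref{sec:main}. In Section \ref{sec:examples} we specialise to metric spaces and construct the examples for Theorem \ref{intro:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions for groupoids}\label{ssec:groupoids}

We follow the terminology of \cite{LWZ25}. Write $X:=\Gz$, and $\mathrm s,\mathrm r$ for the source and range maps. The measure $\mu$ on $X$ is arbitrary. A bisection $K_0$ is \emph{admissible} if it has bounded length, $\mathrm s(K_0)$ and $\mathrm r(K_0)$ are measurable, and the induced bijection $\mathrm s(K_0)\to\mathrm r(K_0)$ is a measure-class-preserving measurable isomorphism. A set $K$ is \emph{unital, symmetric and $N$-decomposable} if it is the union of a list $K_1,\dots,K_N$ of admissible bisections which contains $X$ and is closed under inversion. We abbreviate $KA:=\mathrm r(K\cdot A)$ for $A\subseteq X$. The groupoid is \emph{asymptotically expanding} in a probability measure $\nu$ if for every $\alpha\in(0,\frac12]$ there are such a $K$ and $C>0$ with $\nu(KA\setminus A)>C\nu(A)$ whenever $\alpha\leq\nu(A)\leq\frac12$.

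Fix such a $K$ with $N\geq2$, and let $\tau_i$ be the bijection induced by $K_i$. We call the points $\tau_i(x)$ the \emph{neighbours} of $x$. This relation is symmetric, and every point has at most $N$ neighbours. For an integer $R\geq1$, put
\[
\M_R:=\CC_{K^R}(\G).
\]
An operator lies in $\M_R$ exactly when it maps $L^2(B)$ into $L^2(K^RB)$ for every measurable $B$. Hence $\M_R$ is a weak$^*$ closed $L^\infty(X)$-bimodule containing $L^\infty(X)$. It is stable under adjoints and complex conjugation, and so under the transpose $S\mapsto S^{\mathrm t}$. It contains $p(H)$ for every $H\in\M_1$ and every polynomial $p$ of degree at most $R$.

\subsection{Duality and Schur multipliers}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and $\xi\otimes\eta^*$ for the operator $\langle\cdot,\eta\rangle\xi$. Let $\A_R$ be the space of trace class operators $\varphi$ with $\Tr(S\varphi)=0$ for all $S\in\M_R$. As $\M_R$ is weak$^*$ closed,
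\begin{equation}\label{eq:duality}
\dist(T,\M_R)=\sup\{|\Tr(T\varphi)| ~|~ \varphi\in\A_R,\ \|\varphi\|_1\leq1\},
\end{equation}
and the distance is attained.

A \emph{Schur multiplier} is a function $m(x,y)=\langle a(x),b(y)\rangle$, where $a,b$ are bounded measurable maps from $X$ to a separable Hilbert space. Let $\|m\|_{\mathrm S}$ be the infimum of $\sup\|a\|\cdot\sup\|b\|$ over such representations. This is an algebra norm. For a trace class operator $\varphi$, the operator $m\circ\varphi$ with kernel $m(x,y)\varphi(x,y)$ equals $\sum_ia_i\varphi\bar b_i$, where $a_i,b_i$ are the coordinates of $a,b$. Thus $\varphi\mapsto m\circ\varphi$ preserves $\A_R$, and
\[
\|m\circ\varphi\|\leq\|m\|_{\mathrm S}\|\varphi\|,\qquad \|m\circ\varphi\|_1\leq\|m\|_{\mathrm S}\|\varphi\|_1 .
\]

\subsection{Gaussian estimates}

For a standard Gaussian vector $g\in\RR^j$ and $u,v>0$, Chernoff's bound gives
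\begin{equation}\label{eq:tails}
\PP(|g|\leq u\sqrt j)\leq(2u)^j,\qquad \PP(|g|\geq v)\leq2^{j/2}e^{-v^2/4}.
\end{equation}
For unit vectors $a,b$, Grothendieck's identity says that $\langle g,a\rangle$ and $\langle g,b\rangle$ have opposite signs with probability $\frac12(1-\frac2\pi\arcsin\langle a,b\rangle)$.

We also use Borell's reverse hypercontractive inequality \cite{Bor82} (see also \cite{MORSS06}) in the following form. Let $(g_i,g_i')$ be countably many independent jointly Gaussian pairs of standard variables, with correlations in $[-\lambda_0,\lambda_0]$, where $0<\lambda_0<1$. If $f,f'$ take values in $[0,1]$ and have means at least $\alpha$, then
\begin{equation}\label{eq:borell}
\EE\, f(g)f'(g')\geq\alpha^{2/(1-\lambda_0)}.
\end{equation}
Indeed, when all correlations equal $\lambda_0$, Borell's inequality bounds the left side below by $\|f\|_{1-\lambda_0}\|f'\|_{1-\lambda_0}$. In general, we first apply the additional noise to $f'$, which preserves its mean.

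\section{A structure theorem for annihilators}\label{sec:structure}

\subsection{Localising a vector state}

A \emph{density operator} is a positive operator of trace one.

\begin{lem}\label{lem:local}
Let $\psi\in L^2(X,\mu)$ be a real unit vector, $\delta\in(0,1]$ and $R\geq1$. There is a finite rank density operator $\gamma$ with real kernel such that $\dist(\gamma,\M_R)\leq2e^{-R\sqrt\delta}$ and
\begin{equation}\label{eq:state}
|\Tr(H\gamma)-\langle H\psi,\psi\rangle|\leq2\delta\|H\|\quad\text{for all self-adjoint } H\in\M_1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D$ be the convex set of finite rank density operators within $2e^{-R\sqrt\delta}$ of $\M_R$. Fix a self-adjoint contraction $H\in\M_1$. Let $\lambda$ be the maximum of its spectrum and $E$ its spectral projection for $(\lambda-\delta,\lambda]$. We claim that some $\gamma\in\mathcal D$ satisfies $\gamma=E\gamma E$.

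If $E$ has infinite rank, normalise a subprojection of large finite rank; this is close to $0$ in norm. Otherwise $\lambda$ is an eigenvalue. Let $p_R$ be the Chebyshev polynomial of degree $R$ and $S:=p_R(1+\delta-\lambda+H)\in\M_R$. Then $\|S(1-E)\|\leq1$, $SE\geq0$ and
\[
\Tr(SE)\geq p_R(1+\delta)\geq\tfrac12\big(1+\delta+\sqrt{2\delta}\big)^R\geq\tfrac12e^{R\sqrt\delta}.
\]
So $\gamma:=SE/\Tr(SE)$ is within $2e^{-R\sqrt\delta}$ of $S/\Tr(SE)$, which proves the claim.

By the claim, $\inf_{\gamma\in\mathcal D}\big(\langle H\psi,\psi\rangle-\Tr(H\gamma)\big)\leq\delta$ for each $H$. The self-adjoint contractions in $\M_1$ form a symmetric weak$^*$ compact convex set. Hence the minimax theorem \cite{Sio58} gives a single $\gamma\in\mathcal D$ satisfying \eqref{eq:state}. Its complex conjugate has the same properties, and we take the average of the two.
\end{proof}

\subsection{Slowly varying vector fields}

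\begin{prop}\label{prop:field}
Let $\varphi\in\A_R$ with $\|\varphi\|_1=1$, and $\rho,\theta\in(0,1]$. There are a measurable $Y\subseteq X$ and a measurable map $\zeta$ from $Y$ to the unit sphere of some $\RR^n$ such that, for $\varphi':=\chi_Y\varphi\chi_Y$ and $k(x,y):=\langle\zeta(x),\zeta(y)\rangle$:
\begin{enumerate}
\item $|\zeta(x)-\zeta(y)|\leq\theta$ whenever $x,y\in Y$ are neighbours;
\item $\|\varphi-\varphi'\|_1\leq\rho/2$;
\item $\|k\circ\varphi'\|\leq16e^{-\rho\theta R/100}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\varphi=\sum_l\xi_l\otimes\eta_l^*$ with $\sum_l\|\xi_l\|^2=\sum_l\|\eta_l\|^2=1$. Define
\[
\psi:=\Big(\frac12\sum_l(|\xi_l|^2+|\eta_l|^2)\Big)^{1/2},\qquad X_0:=\{\psi>0\},\qquad\nu:=\psi^2\mu .
\]
Apply Lemma \ref{lem:local} with $\sqrt\delta=\rho\theta/100$. The kernel of $\gamma$ has the form $\langle F(x),F(y)\rangle$ with $F\in L^2(X;\RR^n)$. Put $Z:=F/\psi$ on $X_0$, and $D:=\{x\in X_0~|~|Z(x)|<\frac12\}$. Taking $H=\chi_D$ in \eqref{eq:state} gives $\frac34\nu(D)\leq2\delta$.

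Next we remove the neighbours on which $Z$ varies too much. For $1\leq i\leq N$, let
\[
L_i:=\{x\in X_0\cap\mathrm s(K_i) ~|~ \tau_ix\in X_0 \text{ and } |Z(x)-Z(\tau_ix)|>\theta/4\}.
\]
Start with $\nu_0=\nu_0':=\nu$. Inductively, let $\pi_i$ be the minimum of the two measures $\nu_{i-1}$ and $(\tau_i^{-1})_*\nu'_{i-1}$ on $L_i$, and set
\[
\nu_i:=\nu_{i-1}-\pi_i,\qquad\nu_i':=\nu'_{i-1}-(\tau_i)_*\pi_i .
\]
For almost every $x\in L_i$, either $\frac{\mathrm d\nu_i}{\mathrm d\nu}(x)=0$ or $\frac{\mathrm d\nu_i'}{\mathrm d\nu}(\tau_ix)=0$. Let $D'\subseteq X_0$ be the set where the density of $\nu_N$ or of $\nu_N'$ vanishes. After adding a null set to $D'$, we have $x\in D'$ or $\tau_ix\in D'$ for all $i$ and all $x\in L_i$. Moreover $\nu(D')\leq2\sum_i\pi_i(L_i)$.

Since $\sum_i\pi_i\leq\nu$ and $\sum_i(\tau_i)_*\pi_i\leq\nu$, the formula
\[
\langle Hf,f\rangle=\sum_{i=1}^N\int_{L_i}\Big|\frac f\psi(x)-\frac f\psi(\tau_ix)\Big|^2\dd\pi_i(x)
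\]
defines a positive operator with $\|H\|\leq4$ and $H\psi=0$. Its sesquilinear form vanishes on pairs of functions with $K$-separated supports, so $H\in\M_1$. Now \eqref{eq:state} gives
\[
\frac{\theta^2}{16}\sum_i\pi_i(L_i)\leq\sum_i\int_{L_i}|Z(x)-Z(\tau_ix)|^2\dd\pi_i(x)=\Tr(H\gamma)\leq8\delta .
\]
Thus $Y:=X_0\setminus(D\cup D')$ satisfies $\nu(X\setminus Y)\leq300\,\delta/\theta^2$. Put $\zeta:=Z/|Z|$ on $Y$. Then $|\zeta(x)-\zeta(y)|\leq4|Z(x)-Z(y)|$, which gives (1). By the Cauchy--Schwarz inequality,
\[
\|\varphi-\varphi'\|_1\leq2\sqrt{2\nu(X\setminus Y)}\leq50\sqrt\delta/\theta=\rho/2,
\]
which is (2).

For (3), regard $\xi_l/\psi$ and $\eta_l/\psi$ as multiplication operators vanishing off $X_0$. The map
\[
\Phi(Q):=\sum_l(\xi_l/\psi)\,Q\,(\eta_l/\psi)^*
\]
has norm at most $2$ on $\B(L^2(X,\mu))$. For $S\in\M_R$ and bounded measurable $u,v$, we have
\begin{equation}\label{eq:kill}
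\langle\Phi(S)(u\psi),v\psi\rangle=\sum_l\langle uS^{\mathrm t}v^*\xi_l,\eta_l\rangle=\Tr(uS^{\mathrm t}v^*\varphi)=0 .
\end{equation}
So $\Phi$ vanishes on $\M_R$, and $\|\Phi(\gamma)\|\leq4e^{-R\sqrt\delta}$. The kernel of $\Phi(\gamma)$ is $\langle Z(x),Z(y)\rangle\varphi(x,y)$. Multiplying on both sides by $\chi_Y/|Z|\leq2$, we obtain (3).
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
For every $\rho\in(0,1)$ there is $c_\rho>0$, depending only on $\rho$, with the following property. Given integers $R,j\geq1$, every $\varphi\in\A_R$ with $\|\varphi\|_1=1$ is a sum $\varphi_0+\varphi_1+\varphi_2$ of elements of $\A_R$ such that:
\begin{enumerate}
\item $\|\varphi_0\|_1\leq\rho$ and $\|\varphi_0\|\leq3\|\varphi\|$;
\item $|\Tr(T\varphi_1)|\leq2^j\omega_K(T)\min\{1,2^jr\|\varphi\|\}$ whenever $T$ has rank at most $r$;
\item $\|\varphi_2\|_1\leq2^j$ and $\|\varphi_2\|\leq2^{j+4}\exp\big(-c_\rho R\sqrt{j/(j+\log N)}\big)$.
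\end{enumerate}
\end{thm}

\begin{proof}
Put $u:=\rho^2/64$ and $\theta:=c\sqrt{j/(j+\log N)}$. Here $c\in(0,1]$ depends only on $\rho$ and is so small that $N2^{j/2}e^{-u^2j/(4\theta^2)}\leq(2u)^j$ for all $j$ and $N$. Take $Y,\zeta,k,\varphi'$ from Proposition \ref{prop:field}. All multipliers below are defined on $Y\times Y$.

Let $\mathbf g$ be a $j\times n$ matrix of independent standard Gaussians, and $\sigma(x)\in\{\pm1\}^j$ the vector of signs of $\mathbf g\zeta(x)$. Call $x\in Y$ \emph{bad} if it has a neighbour $y\in Y$ with $\sigma(y)=-\sigma(x)$. In that case $|\mathbf g\zeta(x)|\leq|\mathbf g(\zeta(x)-\zeta(y))|$. Comparing both sides with $u\sqrt j$ and using \eqref{eq:tails}, we get
\[
\PP(x\text{ is bad})\leq(2u)^j+N2^{j/2}e^{-u^2j/(4\theta^2)}\leq4^{-j}\rho^2/4 .
\]
Define
\begin{align*}
m_0(x,y)&:=2^j\,\PP\big(x\text{ is bad and }\sigma(y)=-\sigma(x)\big),\\
m_1(x,y)&:=2^j\,\PP\big(x\text{ is not bad and }\sigma(y)=-\sigma(x)\big),
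\end{align*}
and $m_2:=1-m_0-m_1$. We take
\[
\varphi_0:=\varphi-\varphi'+m_0\circ\varphi',\qquad\varphi_1:=m_1\circ\varphi',\qquad\varphi_2:=m_2\circ\varphi'.
\]

(1). Let $(e_\sigma)$ be the standard basis of $\ell^2(\{\pm1\}^j)$. Then
\[
m_0(x,y)=2^j\,\EE\big\langle 1_{\{x\text{ is bad}\}}e_{\sigma(x)},e_{-\sigma(y)}\big\rangle,
\]
so $\|m_0\|_{\mathrm S}\leq\rho/2$, and (1) follows. In the same way $m_1$ is a Schur multiplier. Hence all three terms belong to $\A_R$.

(2). Consider the random sets
\[
A_\sigma:=\{x\in Y~|~x\text{ is not bad and }\sigma(x)=\sigma\},\qquad B_\sigma:=\{y\in Y~|~\sigma(y)=-\sigma\}.
\]
Each of the two families is pairwise disjoint, and $A_\sigma,B_\sigma$ are $K$-separated. So $T':=\sum_\sigma\chi_{B_\sigma}T\chi_{A_\sigma}$ has norm at most $\omega_K(T)$ and rank at most $2^jr$. Since $\Tr(T\varphi_1)=2^j\,\EE\Tr(T'\varphi)$, we obtain (2).

(3). Put $h:=\frac2\pi\arcsin k$. By Grothendieck's identity $m_0+m_1=(1-h)^j$, and thus $m_2=h\sum_{i=0}^{j-1}(1-h)^i$. The Taylor coefficients of $\frac2\pi\arcsin$ are non-negative with sum $1$, and the constant term is $0$. Therefore $m_2=km'$ with $\|m'\|_{\mathrm S}\leq2^j$. Now (3) follows from Proposition \ref{prop:field}(3), with $c_\rho:=c\rho/100$.
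\end{proof}

\section{Main results}\label{sec:main}

We can now prove the distance formula.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $C>0$, depending only on $\varepsilon$, such that if $T$ has rank at most $r$, where $r\geq1$, and
\begin{equation}\label{eq:R}
R\geq C\big(\log N+\sqrt{\log N}\,\log r\big),
\end{equation}
then $\dist(T,\M_R)\leq(2+\varepsilon)\,\omega_K(T)$.
\end{thm}

Write $\omega:=\omega_K(T)$. The case $j=1$ of Theorem \ref{thm:structure} gives the constant $2$, but leaves an error term involving $\|T\|$. The next two lemmas allow us to bound this term by a multiple of $\omega$.

\begin{lem}\label{lem:crude}
There is an operator $E$ with $T-E\in\M_1$, $\|E\|\leq4N\omega$ and $\|E\|_1\leq4Nr\omega$.
\end{lem}

\begin{proof}
For a finite measurable partition $\mathcal P$ of $X$, put $E_{\mathcal P}:=\sum_{P\in\mathcal P}\chi_PT\chi_{X\setminus KP}$. Let $A$ be a random union of cells, each chosen independently with probability $1/N$. A point $y$ lies in $KP$ for some number $n(y)\leq N$ of cells $P$. The probability that $P$ is chosen and $y\notin KA$ is $0$ if $y\in KP$, and otherwise equals
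\[
w(y):=N^{-1}(1-N^{-1})^{n(y)}\geq1/(4N).
\]
Hence $E_{\mathcal P}=\EE(\chi_AT\chi_{X\setminus KA})\,w^{-1}$, so $E_{\mathcal P}$ satisfies both norm bounds. The bounds pass to a weak operator cluster point $E$ of the net $(E_{\mathcal P})$, ordered by refinement. If $A',B'$ are $K$-separated and $A'$ is a union of cells of $\mathcal P$, then $\chi_{A'}E_{\mathcal P}\chi_{B'}=\chi_{A'}T\chi_{B'}$. Thus $T-E\in\M_1$.
\end{proof}

Note that \eqref{eq:R} implies, for $1\leq j\leq3\log N$ and in particular for $j=1$,
\begin{equation}\label{eq:exponent}
R\sqrt{\frac j{j+\log N}}\geq\frac C2\big(\sqrt{j\log N}+\log r\big)\geq\frac C4(j+\log r).
\end{equation}

\begin{lem}\label{lem:boot}
If \eqref{eq:R} holds with $C\geq40/c_{1/48}$, then
\[
|\Tr(T\varphi)|\leq8\omega\sqrt{r\|\varphi\|\,\|\varphi\|_1}\quad\text{for all }\varphi\in\A_R .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:crude}, we have $|\Tr(T\varphi)|\leq4Nr\omega\|\varphi\|$ on $\A_R$. So there is a least finite $\Theta\geq0$ with $|\Tr(T\varphi)|\leq\Theta\sqrt{r\|\varphi\|\,\|\varphi\|_1}$ on $\A_R$. Fix $\varphi\in\A_R$ with $\|\varphi\|_1=1$ and put $a:=r\|\varphi\|$. It suffices to prove
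\begin{equation}\label{eq:self}
|\Tr(T\varphi)|\leq(4\omega+\Theta/2)\sqrt a,
\end{equation}
since then $\Theta\leq4\omega+\Theta/2$.

If $a\leq N^{-2}$, then $|\Tr(T\varphi)|\leq4N\omega a\leq4\omega\sqrt a$. Otherwise, let $j$ be the least positive integer with $16^{-j}\leq a$. Then $j\leq1+\log N\leq3\log N$. Apply Theorem \ref{thm:structure} with this $j$ and $\rho=1/48$. First,
\[
|\Tr(T\varphi_0)|\leq\Theta\sqrt{3a\rho}=\Theta\sqrt a/4 .
\]
Second, $|\Tr(T\varphi_1)|\leq\omega\min\{2^j,4^ja\}\leq4\omega\sqrt a$. Indeed $j=1$ if $a\geq1$, while $4^{j-1}<a^{-1/2}$ if $a<1$. Third, \eqref{eq:exponent} gives
\[
r\|\varphi_2\|\,\|\varphi_2\|_1\leq16\cdot4^je^{-10j}\leq16^{-j-1}\leq a/16,
\]
so $|\Tr(T\varphi_2)|\leq\Theta\sqrt a/4$. Adding the three estimates proves \eqref{eq:self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\rho\in(0,1)$ with $\frac{2+\rho}{1-\rho}\leq2+\varepsilon$. Take $C\geq40/c_{1/48}$ so large that
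\[
64r\exp\big(-\tfrac14c_\rho C(1+\log r)\big)\leq(\rho/8)^2\quad\text{for all }r\geq1 .
\]
Given $\varphi\in\A_R$ with $\|\varphi\|_1=1$, apply Theorem \ref{thm:structure} with $j=1$. We estimate the term $\varphi_0$ by \eqref{eq:duality}, and the term $\varphi_2$ by Lemma \ref{lem:boot} and \eqref{eq:exponent}. This gives
\[
|\Tr(T\varphi)|\leq\rho\dist(T,\M_R)+2\omega+\rho\omega .
\]
Taking the supremum over $\varphi$, we conclude that $(1-\rho)\dist(T,\M_R)\leq(2+\rho)\omega$.
\end{proof}

\begin{rem}\label{rem:coeff}
Theorem \ref{thm:main} holds with the same constant on $L^2(X,\mu;\mathcal H_0)$ for a separable Hilbert space $\mathcal H_0$. Lemma \ref{lem:local} is still applied to the scalar function $\psi$. In the definition of $\Phi$ and in \eqref{eq:kill}, the functions $\xi_l/\psi$, $\eta_l/\psi$, $u$ and $v$ now take values in $\mathcal H_0$, and are read as operators from $L^2(X,\mu)$ to $L^2(X,\mu;\mathcal H_0)$. Nothing else changes.
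\end{rem}

Next we give the family version. Let $s_k(T)$ denote the distance from $T$ to the operators of rank less than $k$. For compact $T$, this is the $k$-th singular value.

\begin{thm}\label{thm:family}
Let $\G=\bigsqcup_n\G_n$ be a countable disjoint union of groupoids with length functions and measures $\mu_n$. Let $T=\bigoplus_nT_n$ be bounded, where $T_n\in\B(L^2(\Gz_n,\mu_n))$. Then
\[
\dist(T,\Roe(\G))\leq2\inf_K\omega_K(T)+3\lim_{k\to\infty}\sup_ns_k(T_n).
\]
In particular, if $\sup_ns_k(T_n)\to0$, then $T\in\Roe(\G)$ if and only if $T\in\QL(\G)$.
\end{thm}

\begin{proof}
Fix an $N$-decomposable $K$, $\varepsilon>0$, $r\geq1$ and $s>\sup_ns_{r+1}(T_n)$. Choose $T_n'$ of rank at most $r$ with $\|T_n-T_n'\|\leq s$. The sets $K\cap\G_n$ are $N$-decomposable, and $\omega_{K\cap\G_n}(T_n')\leq\omega_K(T)+s$. Theorem \ref{thm:main} gives an $R$ independent of $n$ and operators $S_n\in\CC_{(K\cap\G_n)^R}(\G_n)$ with
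\[
\|T_n-S_n\|\leq(2+\varepsilon)(\omega_K(T)+s)+s .
\]
Then $\bigoplus_nS_n\in\CC_{K^R}(\G)$, and the inequality follows.
\end{proof}

\begin{thm}\label{thm:compact}
For a compact operator $T$, the three conditions in Theorem \ref{intro:compact} are equivalent.
\end{thm}

\begin{proof}
``(1) $\Leftrightarrow$ (2)'' is Theorem \ref{thm:family} for a single groupoid. For the rest, we use the rank-one case \cite[Theorem 5.3]{LWZ25} as stated in the introduction.

``(3) $\Rightarrow$ (2)'': The algebra $\QL(\G)$ contains $\psi_i\otimes\psi_i^*$ and $L^\infty(X)$, and hence all compact operators on $L^2(Y_i)$. The series for $T$ converges in norm since $T$ is compact.

``(2) $\Rightarrow$ (3)'': Choose a $\sigma$-finite $Y$ with $T=\chi_YT\chi_Y$, and let $J$ be the $C^*$-algebra of compact operators in $\chi_Y\QL(\G)\chi_Y$. Like any $C^*$-algebra of compact operators, $J$ is a direct sum of ideals $J_i$ with orthogonal essential subspaces $\mathcal H_i$, and the commutant of $J_i$ on $\mathcal H_i$ is a factor. For $f\in L^\infty(Y)$ we have $fJ_i=fJ_iJ_i\subseteq JJ_i\subseteq J_i$. So $\mathcal H_i=L^2(Y_i)$ for countably many disjoint $Y_i\subseteq Y$.

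If $Q\in\B(\mathcal H_i)$ commutes with $J_i$, then $Qfa=faQ=fQa$ for $a\in J_i$. So $Q$ commutes with $L^\infty(Y_i)$, and therefore belongs to it. The commutant is thus an abelian factor, and $J_i$ consists of all compact operators on $L^2(Y_i)$. Any unit vectors $\psi_i$ with supports $Y_i$ now satisfy (3).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Pair groupoids}

Let $(X,d)$ be a discrete metric space whose balls of radius $L$ have at most $N$ points, where $N\geq2$. By greedy edge colouring, the subset $\{(x,y)~|~d(x,y)\leq L\}$ of the pair groupoid is $2N$-decomposable. Theorem \ref{thm:main} and Remark \ref{rem:coeff} give:

\begin{cor}\label{cor:metric}
Let $T\in\B(\ell^2(X;\mathcal H_0))$ have rank at most $r$, and suppose that $\|\chi_AT\chi_B\|\leq\omega$ whenever $d(x,y)>L$ for all $x\in A$ and $y\in B$. Then $\|T-S\|\leq3\omega$ for some $S$ of propagation at most $CL(\log N+\sqrt{\log N}\log r)$, where $C$ is universal.
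\end{cor}

We may take $S$ locally compact, by compressing at each $x$ to the span of the values at $x$ of the ranges of $T$ and $T^*$. Applied block by block, the corollary therefore contains \cite[Theorem A]{LZZ26} and sharpens \cite[Theorem C]{ZZ26}.

A finite union of pair groupoids already shows that the constant $2$ is needed.

\begin{prop}\label{prop:two}
For every integer $k\geq1$ there are a finite groupoid $\G$ and an operator $T$ with $\dist(T,\Roe(\G))=1$ and $\omega_K(T)\leq\frac12(1+k^{-1/2})$ for $K=\G$.
\end{prop}

\begin{proof}
Take anticommuting self-adjoint unitaries $c_1,\dots,c_k$ on some $\CC^n$. Let $\nu$ be the uniform probability measure on $\Omega:=\{1,\dots,k\}\times\{\pm\}$, and put $p(i,\pm):=\frac12(1\pm c_i)$. Let $\G$ be the disjoint union, indexed by $\Omega$, of pair groupoids on $n$ points. Then $L^2(\Gz)=L^2(\Omega;\CC^n)$, and $\Roe(\G)$ consists of the matrix-valued functions on $\Omega$.

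Define isometries $V,W\colon\CC^n\to L^2(\Omega;\CC^n)$ by $V\xi:=\sqrt2\,p(\cdot)\xi$ and $W\xi:=\sqrt2\,(1-p(\cdot))\xi$. Put $T:=WV^*$. For $S\in\Roe(\G)$ we have $\Tr(W^*SV)=2\int\Tr((1-p)Sp)\dd\nu=0$, while $W^*TV=1$. So $\|T-S\|\geq1=\|T\|$.

Since $\|\sum_it_ic_i\|=(\sum_it_i^2)^{1/2}$ for real $t_i$, both $V^*\chi_AV$ and $W^*\chi_AW$ have norm at most $\nu(A)+\frac1{2\sqrt k}$ for $A\subseteq\Omega$. Separated subsets of $\Gz$ lie over disjoint subsets of $\Omega$. The bound on $\omega_K(T)$ follows from the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Transformation groupoids from Markov chains}

Let $\Gamma$ be the free group on $d$ generators, and $\Sigma$ the set of generators and their inverses. Let $\Mk$ be the Markov operator of a reversible Markov kernel on a standard probability space $\Omega$. Consider the stationary Markov chain $(z_g)_{g\in\Gamma}$ indexed by the Cayley tree, whose edges are $\{g,gs\}$ for $s\in\Sigma$. Its law $\mu$ on $X:=\Omega^\Gamma$ is $\Gamma$-invariant, and the Koopman representation satisfies $\pi(g)f(z_h)=f(z_{gh})$. From now on,
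\[
\G:=X\rtimes\Gamma\quad\text{and}\quad K:=X\times(\Sigma\cup\{e\}).
\]
The set $K$ is $N$-decomposable for every $N\geq2d+1$.

\begin{lem}\label{lem:tree}
Let $A,B\subseteq X$ be $K$-separated, and let $a,b\in L^2(\Omega)$ be the conditional expectations of $\chi_A,\chi_B$ given $z_e$. Then $\langle\Mk a,b\rangle\leq\sqrt{2/d}$.
\end{lem}

\begin{proof}
Put $Jf:=f(z_e)$ and $\mathsf A:=\frac1{2d}\sum_{s\in\Sigma}\pi(s)$. As $\langle\mathsf A\chi_A,\chi_B\rangle=0$, it suffices to prove that $\|\mathsf A-J\Mk J^*\|\leq\sqrt{2/d}$. The closed span $\mathcal L$ of all functions $f(z_g)$ reduces both operators.

Let $f\perp\mathcal L$, and let $f_k$ be its conditional expectation given the coordinates in the ball of radius $k$. Then $\EE(f_k\,|\,z_h)=0$ for every $h$ in this ball. By the Markov property, $\langle\pi(g)f_k,f_k\rangle=0$ for $|g|>2k$. A finitely supported positive definite function is a coefficient of the regular representation, in which $\mathsf A$ has norm $\sqrt{2d-1}/d$ by \cite{Kes59}. Letting $k\to\infty$ gives the bound on $\mathcal L^\perp$.

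For $g\neq e$, let $g^-$ be its neighbour towards $e$, and let $\mathcal L_g$ be the closure of the space of functions $f(z_g)-\Mk f(z_{g^-})$. Then $\mathcal L$ is the orthogonal sum of these spaces and the range of $J$. Let $Q_s$ be the projection onto the sum of the $\mathcal L_g$ with $g$ beginning with $s$. Functions in $(1-Q_s)\mathcal L$ depend only on the side of the edge $\{e,s\}$ containing $e$, and functions in $\pi(s)(1-Q_{s^{-1}})\mathcal L$ depend only on the other side. So the Markov property gives $(1-Q_s)\pi(s)(1-Q_{s^{-1}})=J\Mk J^*$ on $\mathcal L$. Equivalently,
\[
\pi(s)-J\Mk J^*=Q_s\pi(s)+(1-Q_s)\pi(s)Q_{s^{-1}} .
\]
The $Q_s$ are mutually orthogonal, so each term on the right, summed over $s$, has norm at most $\sqrt{2d}$. This gives the bound on $\mathcal L$.
\end{proof}

A probability measure $\kappa$ on $\SO(n)$ is \emph{symmetric} if it is invariant under inversion. We call it \emph{$(\alpha,p)$-mixing} if $\PP(y\in A,\ uy\in B)\geq p$ for all sets $A,B$ of Haar measure at least $\alpha$. Here $y$ is Haar distributed and $u$ is independent of $y$ with law $\kappa$.

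\begin{prop}\label{prop:action}
Let $\alpha,\beta\in(0,1]$ and let $D$ be a positive definite $n\times n$ matrix. Let $\kappa$ be a symmetric $(\alpha/2,p)$-mixing measure on $\SO(n)$ with $\|DuD^{-1}\|\leq e^\beta$ almost surely. Assume that
\[
\sqrt{2/d}<p\,(\alpha/2)^{6/\beta^2}.
\]
Then there are an action $\Gamma\curvearrowright(X,\mu)$ as above and a Haar distributed map $y\colon X\to\SO(n)$ such that:
\begin{enumerate}
\item $\min\{\mu(A),\mu(B)\}<\alpha$ whenever $A,B$ are $K$-separated;
\item for every $S\in\M_R$ and every compact $T$ we have
\[
\|M(S\otimes1)M^{-1}\|\leq e^{2\beta R}\|S-T\|,
\]
where $M$ is multiplication by $Dy$ on $L^2(X;\CC^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the polar decomposition $DuD^{-1}=e^{H(u)}v(u)$, with $H(u)$ self-adjoint and $v(u)$ unitary. By symmetry, $\|H(u)\|\leq\beta$ almost surely. For $w\in\CC$ put $c_w(u):=e^{iwH(u)}v(u)$. Then $c_w(u^{-1})=c_w(u)^{-1}$, the matrix $c_w(u)$ is unitary for real $w$, and $c_{-i}(u)=DuD^{-1}$.

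Put $\lambda_0:=1/\cosh\beta$, so that $1-\lambda_0\geq\beta^2/3$. Let $I$ be the set of triples $(\lambda,w,k)\in\mathbb Q\times\mathbb Q\times\mathbb N$ with $|\lambda|\leq\lambda_0$. Equip $\Omega:=\SO(n)\times(\CC^n)^I$ with the product of the Haar measure and standard complex Gaussian measures. One step of our chain is
\[
y\mapsto uy,\qquad F_{(\lambda,w,k)}\mapsto\lambda c_w(u)F_{(\lambda,w,k)}+\sqrt{1-\lambda^2}\,F'_{(\lambda,w,k)},
\]
where $u$ has law $\kappa$ and $F'$ is a fresh Gaussian family. This chain is reversible, since $\kappa$ is symmetric and $c_w(u^{-1})=c_w(u)^*$ for real $w$. We write $z_g=(y_g,F_g)$ and take $y:=y_e$.

(1). Let $a,b\colon\Omega\to[0,1]$ have means at least $\alpha$. The average of $a$ over the Gaussian coordinates is at least $\alpha/2$ on a subset of $\SO(n)$ of measure at least $\alpha/2$, and likewise for $b$. Condition on $y$ and $u$, absorb the unitaries $c_w(u)$ by a change of variables, and apply \eqref{eq:borell}. This yields $\langle\Mk a,b\rangle\geq p(\alpha/2)^{6/\beta^2}$. So (1) follows from Lemma \ref{lem:tree}.

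(2). By \cite[Theorem A and its proof]{dLVW}, every $S\in\M_R$ has the form $\sum_{|g|\leq R}a_g\pi(g)$ with $a_g\in L^\infty(X)$. If $e=g_0,g_1,\dots,g_m=g$ is the geodesic to $g$, put
\[
C_w(g):=c_w(y_{g_0}y_{g_1}^{-1})\cdots c_w(y_{g_{m-1}}y_{g_m}^{-1}).
\]
Consider the following operators on $L^2(X;\CC^n)$:
\[
S(\lambda,w):=\sum_{|g|\leq R}\lambda^{|g|}a_g\,C_w(g)\,(\pi(g)\otimes1).
\]
Since $C_{-i}(g)=(Dy_e)(Dy_g)^{-1}$, we have $S(1,-i)=M(S\otimes1)M^{-1}$.

Fix rational $\lambda,w$ with $|\lambda|\leq\lambda_0$, and let $F_g^k\in\CC^n$ be the coordinate $(\lambda,w,k)$ of $F_g$. Conditionally on all the $y_h$, the fields $(F^k_g)_{g}$ for $k\in\mathbb N$ are independent, identically distributed and centred, and $F_e^k(F_g^k)^*$ has mean $\lambda^{|g|}C_w(g)$. Hence the entries of $F_e^k$ and of $F_e^k(F_g^k)^*-\lambda^{|g|}C_w(g)$ form bounded orthogonal sequences in $L^2(X)$, and tend weakly to $0$ as $k\to\infty$.

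For bounded $\xi,\eta\colon X\to\CC^n$, define scalar functions $\xi^k:=(F_e^k)^*\xi$ and $\eta^k:=(F_e^k)^*\eta$. By the previous paragraph, $\xi^k\to0$ weakly, $\|\xi^k\|\to\|\xi\|$, $\|\eta^k\|\to\|\eta\|$, and
\[
\langle S\xi^k,\eta^k\rangle=\sum_g\int a_g\,\eta^*F_e^k(F_g^k)^*\,(\pi(g)\otimes1)\xi\dd\mu\longrightarrow\langle S(\lambda,w)\xi,\eta\rangle .
\]
As $T$ is compact, $\|T\xi^k\|\to0$. Therefore $\|S(\lambda,w)\|\leq\|S-T\|$. By continuity this holds for all $\lambda\in[-\lambda_0,\lambda_0]$ and $w\in\RR$.

Now we extrapolate in each variable. By Bernstein's inequality, a polynomial of degree at most $R$ bounded by $1$ on $[-1,1]$ is bounded by $e^{\beta R}$ at the point $\cosh\beta$. So $\|S(1,w)\|\leq e^{\beta R}\|S-T\|$ for real $w$. The function $w\mapsto S(1,w)$ is entire, with norm at most a constant times $e^{\beta R|\mathrm{Im}\,w|}$. The Phragm\'en--Lindel\"of principle then gives $\|S(1,-i)\|\leq e^{2\beta R}\|S-T\|$.
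\end{proof}

\subsection{A random walk on the orthogonal group}

We need a mixing measure for which $D$ has a wide spectrum. Given integers $n_0\geq3$ and $\ell\geq1$, put $n_k:=31^kn_0$. Let
\[
\RR^n=V_0\oplus\dots\oplus V_\ell
\]
be a decomposition into coordinate subspaces with $\dim V_k=n_k$. Let $D$ act on $V_k$ as the scalar $e^k$.

\begin{lem}\label{lem:walk}
For every $\alpha\in(0,1)$ there is $C_\alpha\geq3$ with the following property. If $\beta\in(0,1]$, $n_0\geq C_\alpha/\beta^2$ and $\ell\geq1$, then $\SO(n)$ carries a symmetric $(\alpha,e^{-C_\alpha/\beta^2})$-mixing measure $\kappa$ with $\|DuD^{-1}\|\leq e^\beta$ almost surely.
\end{lem}

\begin{proof}
Let $G_k:=\SO(V_{k-1}\oplus V_k)$ for $1\leq k\leq\ell$. Put $X_{ab}:=e_ae_b^{\mathrm t}-e_be_a^{\mathrm t}$ and $\partial_{ab}f(y):=\frac{\mathrm d}{\mathrm dt}\big|_{t=0}f(e^{tX_{ab}}y)$. Let $\Delta_k:=\sum\partial_{ab}^2$, where the sum is over coordinates $a<b$ of $V_{k-1}\oplus V_k$, and set
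\[
L:=\sum_{k=1}^\ell\Delta_k/n_k .
\]
Then $e^{tL}f(y)=\int f(uy)\dd\kappa_t(u)$ for a symmetric probability measure $\kappa_t$. We will obtain $\kappa$ by conditioning $\kappa_t$.

\smallskip
\noindent\textbf{Step I. A spectral gap.} We show that
\begin{equation}\label{eq:poincare}
\langle-Lf,f\rangle\geq\tfrac12\Var(f).
\end{equation}
The argument combines the angle criterion of \cite{FNW92, Kas11} with an idea from \cite{BCLM11}. Let $E_k$ be the projection onto the left $G_k$-invariant functions, and $Q_k:=1-E_k$. The first non-zero eigenvalue of $-\sum_{a<b}\partial_{ab}^2$ on $\SO(m)$ is $m-1$. Hence $-L\geq Q:=\sum_kQ_k$.

Fix $k<\ell$ and let $G':=\SO(V_{k-1}\oplus V_k\oplus V_{k+1})$, the group generated by $G_k$ and $G_{k+1}$. Let $f,h\in L^2(G')$ have mean zero, with $f$ left invariant under $G_{k+1}$ and $h$ under $G_k$. Split $V_{k-1}\oplus V_k$ into coordinate subspaces $W_1=V_{k-1},W_2,\dots,W_{32}$ of equal dimension. Choose $o_i\in G_k$ with $o_iW_1=W_i$, and put $f_i(y):=f(o_i^{-1}y)$. Then $\langle f_i,h\rangle=\langle f,h\rangle$.

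If $f$ is smooth, then $\partial_{ab}f_i=0$ unless $a$ or $b$ is a coordinate of $W_i$. This happens for at most two values of $i$, so $\|\partial_{ab}\sum_if_i\|^2\leq2\sum_i\|\partial_{ab}f_i\|^2$. Sum over $a<b$, and apply the result to the component of $f$ in each eigenspace of the Laplacian of $G'$, which commutes with translations. We obtain $\|\sum_if_i\|^2\leq64\|f\|^2$, and therefore $|\langle f,h\rangle|\leq\frac14\|f\|\|h\|$.

As $L^2(\SO(n))$ is a multiple of the regular representation of $G'$, it follows that $\|E_k+E_{k+1}\|\leq\frac54$ on the orthogonal complement of the $G'$-invariant functions. Thus $(Q_k+Q_{k+1})^2\geq\frac34(Q_k+Q_{k+1})$, that is,
\[
Q_kQ_{k+1}+Q_{k+1}Q_k\geq-\tfrac14(Q_k+Q_{k+1}).
\]
The projections $Q_j,Q_k$ commute when $|j-k|\geq2$. Hence $Q^2\geq\frac12Q$. The kernel of $Q$ consists of the constants, which proves \eqref{eq:poincare}.

\smallskip
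\noindent\textbf{Step II. Mixing.} We use Nash's argument \cite{Nas58}. Let $f$ be smooth with $0<f\leq1$ and mean at least $\alpha$. Put $v_t:=-\log(e^{tL}f)\geq0$, and let $h(t)$ be its mean. We have $v_t\leq b:=\log(2/\alpha)$ on a set of measure at least $\alpha/2$. Integration by parts and \eqref{eq:poincare} give
\[
h'(t)=\langle Lv_t,v_t\rangle\leq-\tfrac12\Var(v_t)\leq-\tfrac\alpha4\,(h(t)-b)_+^2 .
\]
So $h(t)\leq b+4/(\alpha t)$. If $B$ has measure at least $\alpha$, Jensen's inequality gives $\int_Be^{tL}f\geq\alpha e^{-h(t)/\alpha}$. An indicator function is a limit of its convolutions with smooth positive probability densities. Hence $\kappa_t$ is $(\alpha,e^{-C'_\alpha/t})$-mixing for $0<t\leq1$, where $C_\alpha'$ depends only on $\alpha$.

\smallskip
\noindent\textbf{Step III. The size of a step.} The measure $\kappa_t$ is the law at time $t$ of the solution of the It\^o equation
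\[
\mathrm du=\sum_{k=1}^\ell\sqrt{2/n_k}\sum_{a<b}X_{ab}\,u\dd B^k_{ab}-\Xi u\dd t,\qquad u_0=1 .
\]
The inner sum is as in $\Delta_k$, the $B^k_{ab}$ are independent Brownian motions, and $\Xi$ acts on each $V_j$ as a scalar $\Xi_j\in[0,3]$. Let $u^{jk}\colon V_k\to V_j$ denote the blocks of $u$. Let $\tau$ be the first time at which $\|u^{jk}\|=\frac\beta2\,8^{k-j}$ for some $j>k$. Until then, $\|u^{ik}\|\leq8^{k-i}$ for all $i\geq k$.

Fix $j>k$ and unit vectors $\xi\in V_k$, $\eta\in V_j$. The process $Y_s:=e^{\Xi_js}\langle u_s\xi,\eta\rangle$ is a continuous martingale starting at $0$. Its differential involves only the components of $u_s\xi$ in $V_{j-1}$, $V_j$ and $V_{j+1}$. Since $\sum_{a<b}\langle X_{ab}x,\eta\rangle^2\leq|x|^2$, its quadratic variation at time $t\wedge\tau$ is at most $C_0t\,8^{2(k-j)}/n_j$ for $t\leq1$, with a universal $C_0$. Take $t:=c_0\beta^2$ with a sufficiently small universal $c_0\in(0,1]$. The exponential martingale inequality gives
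\[
\PP\Big(\sup_{s\leq t\wedge\tau}|Y_s|\geq\tfrac\beta4\,8^{k-j}\Big)\leq2\exp\Big(-\frac{\beta^2n_j}{32C_0t}\Big)\leq2e^{-7n_j}.
\]
Choose $\frac14$-nets in the unit spheres of $V_k$ and $V_j$, with at most $9^{n_k+n_j}\leq e^{5n_j}$ pairs in total. The norm of $u^{jk}$ is at most twice the maximum of $|\langle u\xi,\eta\rangle|$ over these pairs. Therefore
\[
\PP(\tau\leq t)\leq\sum_{j\geq1}2je^{-2n_j}\leq e^{-n_0}.
\]

Since $\kappa_t$ is symmetric and $u^{-1}=u^{\mathrm t}$, the symmetric set
\[
U:=\{u\in\SO(n)~|~\|u^{jk}\|\leq\tfrac\beta2\,8^{-|j-k|}\text{ for all }j\neq k\}
\]
satisfies $\kappa_t(U)\geq1-2e^{-n_0}$. For $u\in U$, summing over block diagonals gives
\[
\|DuD^{-1}-u\|\leq\beta\sum_{m\geq1}(e/8)^m\leq\beta,
\]
so $\|DuD^{-1}\|\leq e^\beta$. Let $\kappa$ be $\kappa_t$ conditioned on $U$. By Step II, it is $(\alpha,e^{-C'_\alpha/t}-2e^{-n_0})$-mixing. So $C_\alpha:=C'_\alpha/c_0+3$ has the required property.
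\end{proof}

\subsection{Optimality of the propagation}

\begin{thm}\label{thm:lower}
For every $\Lambda\geq1$ there are $c,N_0>0$ with the following property. For all integers $N\geq N_0$ and $r\geq1$, there are a probability measure preserving action of the free group on $d:=\lfloor(N-1)/2\rfloor$ generators and a partial isometry $T$ of rank at most $r$ such that
\[
\dist(T,\M_R)>\Lambda\,\omega_K(T)\quad\text{whenever}\quad R\leq c\big(\log N+\sqrt{\log N}\,\log r\big).
\]
\end{thm}

\begin{proof}
Throughout, $N$ is large in terms of $\Lambda$. We distinguish two cases, according to which term in the bound is larger.

\smallskip
\noindent\textbf{Case I.} Suppose that $\log r\leq\sqrt{\log N}$. Apply Proposition \ref{prop:action} with $n=1$, $\beta=p=1$ and $\alpha:=3(2/d)^{1/12}$. Let $T$ be the projection onto the constants. Since $\|\chi_AT\chi_B\|=\sqrt{\mu(A)\mu(B)}$, we have $\omega_K(T)\leq\sqrt\alpha=O(N^{-1/24})$. For $S\in\M_R$,
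\[
1\leq\|S-T\|+\|S\|\leq(1+e^{2R})\|S-T\| .
\]
So $\dist(T,\M_R)\geq\frac12N^{-1/50}>\Lambda\,\omega_K(T)$ for $R\leq\frac1{100}\log N$. Any $c\leq\frac1{200}$ works in this case.

\smallskip
\noindent\textbf{Case II.} Suppose that $\log r>\sqrt{\log N}$. Fix $\alpha>0$ with $(3\alpha)^{1/4}<1/(2\Lambda)$. With $C_{\alpha/2}$ from Lemma \ref{lem:walk}, put
\[
C_*:=C_{\alpha/2}+6\log(2/\alpha),\qquad\beta:=\sqrt{4C_*/\log N},
\]
and take $n_0:=\lceil\log N\rceil$ and $\ell:=\lfloor\frac15\log r\rfloor$. Then $\beta\leq1$, $n_0\geq C_{\alpha/2}/\beta^2$, and
\[
n\leq2\cdot31^\ell n_0\leq2r^{0.7}\lceil(\log r)^2\rceil\leq r .
\]
Take $\kappa$ from Lemma \ref{lem:walk}. Proposition \ref{prop:action} applies, because $e^{-C_*/\beta^2}=N^{-1/4}>\sqrt{2/d}$.

Choose unit vectors $v\in V_0$ and $v'\in V_\ell$, and put $\xi:=y^{-1}v$ and $\eta:=y^{-1}v'$. Both are uniformly distributed on the unit sphere of $\RR^n$. So their scaled coordinates $(\sqrt n\,\xi_i)_{i\leq n}$ and $(\sqrt n\,\eta_i)_{i\leq n}$ are orthonormal systems in $L^2(X)$. Let $T:=n\sum_i\eta_i\otimes\xi_i^*$, a partial isometry of rank $n$ with $(T\otimes1)\xi=\eta$.

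A coordinate of a uniform unit vector has fourth moment $3/(n(n+2))$. Hence every unit vector $f$ in the span of either system satisfies $\int|f|^4\dd\mu\leq3$. By H\"older's inequality, $\|\chi_AT\|$ and $\|T\chi_A\|$ are at most $(3\mu(A))^{1/4}$. Proposition \ref{prop:action}(1) now gives $\omega_K(T)<1/(2\Lambda)$.

On the other hand, $M\xi=v$ and $(M^*)^{-1}\eta=e^{-\ell}v'$. For $S\in\M_R$, Proposition \ref{prop:action}(2) gives $|\langle(S\otimes1)\xi,\eta\rangle|\leq e^{2\beta R-\ell}\|S-T\|$. Consequently,
\[
1=\langle(T\otimes1)\xi,\eta\rangle\leq(1+e^{2\beta R-\ell})\|S-T\| .
\]
Thus $\dist(T,\M_R)\geq\frac12>\Lambda\,\omega_K(T)$ for $R\leq\ell/(2\beta)$. Finally,
\[
\frac\ell{2\beta}\geq\frac{\sqrt{\log N}\,\log r}{40\sqrt{C_*}}\geq\frac{\log N+\sqrt{\log N}\,\log r}{80\sqrt{C_*}},
\]
which completes the proof.
\end{proof}

\begin{rem}
The threshold $N_0$ has to depend on $\Lambda$, since $\dist(T,\M_1)\leq4N\omega_K(T)$ by Lemma \ref{lem:crude}.
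\end{rem}

\begin{thebibliography}{99}

\bibitem{Arv75}
William Arveson. Interpolation problems in nest algebras. \emph{J. Funct. Anal.}, 20:208--233, 1975.

\bibitem{BCLM11}
Franck Barthe, Dario Cordero-Erausquin, Michel Ledoux, and Bernard Maurey. Correlation and Brascamp--Lieb inequalities for Markov semigroups. \emph{Int. Math. Res. Not. IMRN}, (10):2177--2216, 2011.

\bibitem{Bor82}
Christer Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.}, 180:225--234, 1982.

\bibitem{dLVW}
Tim de Laat, Federico Vigolo, and Jeroen Winkel. Dynamical propagation and Roe algebras of warped spaces. arXiv:2308.07006, 2023.

\bibitem{FNW92}
Mark Fannes, Bruno Nachtergaele, and Reinhard F. Werner. Finitely correlated states on quantum spin chains. \emph{Comm. Math. Phys.}, 144:443--490, 1992.

\bibitem{FLZ26}
Benyin Fu, Kang Li, and Jiawen Zhang. Quasi-locality and weak containment for Roe algebras. arXiv:2611.21255, 2026.

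\bibitem{GW95}
Michel X. Goemans and David P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 42:1115--1145, 1995.

\bibitem{Kas11}
Martin Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.}, 5:445--477, 2011.

\bibitem{Kes59}
Harry Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem{KLVZ21}
Ana Khukhro, Kang Li, Federico Vigolo, and Jiawen Zhang. On the structure of asymptotic expanders. \emph{Adv. Math.}, 393:Paper No. 108073, 2021.

\bibitem{KLT22}
Tsz Chiu Kwok, Lap Chi Lau, and Kam Chuen Tung. Cheeger inequalities for vertex expansion and reweighted eigenvalues. arXiv:2203.06168, 2022.

\bibitem{LSZ23}
Kang Li, J\'an \v{S}pakula, and Jiawen Zhang. Measured asymptotic expanders and rigidity for Roe algebras. \emph{Int. Math. Res. Not. IMRN}, (17):15102--15154, 2023.

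\bibitem{LVZ23}
Kang Li, Federico Vigolo, and Jiawen Zhang. A Markovian and Roe-algebraic approach to asymptotic expansion in measure. \emph{Banach J. Math. Anal.}, 17(4):Paper No. 74, 2023.

\bibitem{LZZ26}
Kang Li, Jiawen Zhang, and Jingming Zhu. $K$-theoretic comparison of Roe and quasi-local algebras via projections. arXiv:2608.22439, 2026.

\bibitem{LZZ26b}
Kang Li, Jiawen Zhang, and Jingming Zhu. Characterisations for coarse embeddability via quasi-locality and Schur multipliers. arXiv:2610.21632, 2026.

\bibitem{LRV13}
Anand Louis, Prasad Raghavendra, and Santosh Vempala. The complexity of approximating vertex expansion. In \emph{Proceedings of FOCS}, 2013.

\bibitem{LWZ25}
Xulong Lu, Qin Wang, and Jiawen Zhang. Asymptotic expansion for groupoids and Roe type algebras. arXiv:2506.16772, 2025.

\bibitem{MORSS06}
Elchanan Mossel, Ryan O'Donnell, Oded Regev, Jeffrey E. Steif, and Benny Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.}, 154:299--336, 2006.

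\bibitem{Nas58}
John Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{OZ22}
Sam Olesker-Taylor and Luca Zanetti. Geometric bounds on the fastest mixing Markov chain. In \emph{Proceedings of ITCS}, 2022.

\bibitem{Oza}
Narutaka Ozawa. Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras. arXiv:2310.03677, 2023.

\bibitem{Sio58}
Maurice Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\bibitem{SZ20}
J\'an \v{S}pakula and Jiawen Zhang. Quasi-locality and Property A. \emph{J. Funct. Anal.}, 278(1):108299, 2020.

\bibitem{ZZ26}
Jiawen Zhang and Jingming Zhu. Quantitative decomposition and approximation for quasi-local operators. arXiv:2609.23004, 2026.

\end{thebibliography}

\end{document}
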